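# A short proof of uniform ellipticity for the nonlocal 2-Hessian equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charro, González and Soria-Carro proved that the nonlocal 2-Hessian operator is uniformly elliptic on strict subsolutions that satisfy a nonlocal semiconcavity condition. We give a short, self-contained proof of their theorem, in which homogeneity and one quadratic identity replace the geometric analysis of the coefficient set. The proof improves the ellipticity constant from order $(K/\eta_0)^{1/s}$ to order $(K/\eta_0)^{1/(2s)}$, which is optimal. It also extends to all $k$-Hessian operators.

## 1. Introduction

### The theorem

Let $n\ge3$ and $0<s<1$. Write $\mathcal S_+$ for the positive definite symmetric $n\times n$ matrices, $\sigma_j$ for the elementary symmetric polynomials on $\mathbb R^n$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The class $\mathcal A_2$ consists of those $A\in\mathcal S_+$ for which the eigenvalues of $A^2$ have the form

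$$
\mu_i=\sigma_1(\zeta)-\zeta_i\qquad\text{with }\zeta\in\Gamma_2,\ \ \sigma_2(\zeta)=1 .
$$

Let $u\in C(\mathbb R^n)$ satisfy $\int|u(y)|(1+|y|^{n+2s})^{-1}dy<\infty$. The nonlocal 2-Hessian operator is $\mathcal K^su=\inf_{A\in\mathcal A_2}\mathcal L_A^su$, where

$$
\mathcal L^s_Au(x)=C_{n,s}\,\mathrm{P.V.}\!\int_{\mathbb R^n}\frac{u(x+Ay)-u(x)}{|y|^{n+2s}}\,dy,
\qquad
C_{n,s}=\frac{4^s s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)} .
$$

Put $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$. By symmetry,

$$
\mathcal L_A^su(x)=\frac{C_{n,s}}2\int_{\mathbb R^n}\frac{\delta u(x,Ay)}{|y|^{n+2s}}\,dy
$$

whenever this integral converges absolutely. Define also

$$
\mathcal I^su(x,y)=(1-s)\int_{-\infty}^\infty\frac{\delta u(x,ry)}{|r|^{1+2s}}\,dr .
$$

Let $\Omega\subset\mathbb R^n$ be a domain. Call $x\in\Omega$ a *contact point* if some $C^2$ function $\psi$ on a neighborhood $N\subset\Omega$ of $x$ satisfies $\psi(x)=u(x)$ and $\psi>u$ on $N\setminus\{x\}$. The inequality $\mathcal K^su\ge\eta_0$ holds *in the viscosity sense* if $\mathcal K^sv(x)\ge\eta_0$ for all such $x,N,\psi$, where $v=\psi$ in $N$ and $v=u$ elsewhere.

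**Theorem 1.** *Let $K,\eta_0>0$. Suppose that $\mathcal K^su\ge\eta_0$ in $\Omega$ in the viscosity sense, and that at every contact point $x$,*

$$
\mathcal I^su(x,y+z)+\mathcal I^su(x,y-z)-2\,\mathcal I^su(x,y)\le2K|z|^{2s}
\quad\text{for a.e. }y,z\in\mathbb R^n.
\tag{NSC}
$$

*Set*

$$
\Lambda=\max\Big\{1,\ n\,(4K/\eta_0)^{1/(2s)}\Big\}.
$$

*Then at every contact point $x$ the infimum defining $\mathcal K^su(x)$ is attained, and every minimizer satisfies $\Lambda^{-1}I\le A\le\Lambda I$. In particular,*

$$
\mathcal K^su(x)=\min\big\{\mathcal L^s_Au(x):\ A\in\mathcal A_2,\ \ \Lambda^{-1}I\le A\le\Lambda I\big\},
\tag{1}
$$

*and $\Lambda=O(1)$ as $s\to1$.*

This is the main theorem of Charro, González and Soria-Carro [4, Theorem 1.2], with a new explicit constant. As in [4, §6], the identity (1) is understood at the contact points, where the viscosity inequality can be evaluated classically.

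### Previous work

Caffarelli and Charro [1] proved uniform ellipticity of the fractional Monge–Ampère operator for $s>1/2$ and Lipschitz, semiconcave $u$. Wu [8] introduced fractional $k$-Hessian operators and treated $k=2$ under the same assumptions; see [4, §1.3] for a discussion of that approach. Gan and Jiao, in the revised version of [5], treat all $2\le k\le n$, again for $s>1/2$ and Lipschitz, semiconcave $u$.

The weaker hypothesis (NSC) and the full range $0<s<1$ are due to [4], which contains the only proof in this generality known to us. That proof has four parts:

1. It normalizes $A^2$, projects it onto the asymptotic cone of a hyperboloid, constructs a competitor $A_\delta\in\mathcal A_2$, and estimates the errors of this construction (Lemmas 3.8 and 4.2, Corollary 4.3).
2. It compares $A$ with $A_\delta$ by Gaussian averaging, treating small and large $A$ separately (Proposition 5.1, Theorem 6.1).
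3. It bounds $\mathcal K^su$ from above, using a consequence of (NSC) obtained by mollification (Remark 2.4, Lemma 2.6).
4. It bounds the smallest eigenvalue by solving a maximization problem in $n-2$ variables (Lemma 3.4).

### What is new

We use the equation in a scale-invariant form, (6) below, which applies to $A^2+tI$ for every $t>0$. The theorem then follows from the single line (7) by optimizing in $t$.

The matrix $A_\delta^2$ of [4] is itself a multiple of some $A^2+tI$, but it no longer has to be constructed or estimated. Parts 1 and 3 disappear, as does the case distinction in part 2. One application of Cauchy–Schwarz replaces part 4.

We keep two ideas from [4]: the quadratic equation for $\mathcal A_2$, and the Gaussian averaging of (NSC). Both are proved below in a few lines. Section 2 is the complete proof and uses no result from the papers cited.

Sections 3 and 4 are supplements. Section 3 shows that the exponent $1/(2s)$ in $\Lambda$ is optimal; the proof in [4] gives the exponent $1/s$. Section 4 extends the theorem to $k\ge3$ under (NSC) and for all $s\in(0,1)$, a problem raised in [4, §1.5].

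## 2. Proof of Theorem 1

Fix a contact point $x$ with test function $\psi$, and write

$$
h=\mathcal I^su(x,\cdot),\qquad F(M)=\mathcal L^s_{\sqrt M}\,u(x)\quad(M\in\mathcal S_+),\qquad m=\mathcal K^su(x).
$$

**Step 0: these quantities are well defined.** This step is standard; compare [3, Lemma 3.3]. For small $r$, let $v_r=\psi$ in $B_r(x)$ and $v_r=u$ elsewhere. For $A\in\mathcal A_2$, the functions $\delta v_r(x,Ay)|y|^{-n-2s}$ are integrable, with integrals at least $2\eta_0/C_{n,s}$. As $r\downarrow0$ they decrease to $\delta u(x,Ay)|y|^{-n-2s}$. By monotone convergence the limit is integrable and $\mathcal L^s_Au(x)\ge\eta_0$. Hence $\eta_0\le m<\infty$.

A linear change of variables gives the same integrability for every $A\in\mathcal S_+$, so $F$ is finite. Taking $A=I$ shows that the $2s$-homogeneous function $h$ is integrable on the unit sphere, and hence against every nondegenerate Gaussian density.

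**Step 1: averaging (NSC).** Let $Z$ be a standard Gaussian vector in $\mathbb R^n$. In polar coordinates, $F(M)$ and $\mathbb E\,h(\sqrt MZ)$ are both multiples of $\int_{\mathbb S^{n-1}}h(\sqrt M\theta)\,d\theta$. The respective factors are $C_{n,s}/(4(1-s))$ and $2^{s-1}\pi^{-n/2}\Gamma(\frac n2+s)$. Therefore

$$
F(M)=c_s\,\mathbb E\,h(\sqrt MZ),\qquad c_s=\frac{2^{s-1}s(2-s)}{\Gamma(3-s)}\le1 .
\tag{2}
$$

It follows that $F(\rho M)=\rho^sF(M)$ for $\rho>0$. Also $F$ is continuous on $\mathcal S_+$ by dominated convergence, since the density of $\sqrt MZ$ is continuous in $M$ and is bounded by $Ce^{-|y|^2/C}$ locally uniformly in $M$.

Let $t>0$, and let $Y$ be a centered Gaussian vector with covariance $M$, independent of $Z$. The pair $(y,z)=(Y,\sqrt tZ)$ has a density on $\mathbb R^{2n}$, so it satisfies (NSC) almost surely. Both vectors $Y\pm\sqrt tZ$ are centered Gaussians with covariance $M+tI$. Taking expectations, and using $\mathbb E|Z|^{2s}\le(\mathbb E|Z|^2)^s=n^s$, we get

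$$
F(M+tI)\le F(M)+Kn^st^s .
\tag{3}
$$

**Step 2: the constraint is quadratic.** For $M\in\mathcal S_+$ with eigenvalues $\mu_i$, put

$$
\tau=\frac{\operatorname{tr}M}{n-1},\qquad
q(M)=\frac12\left(\frac{(\operatorname{tr}M)^2}{n-1}-\operatorname{tr}(M^2)\right).
$$

The system $\mu_i=\sigma_1(\zeta)-\zeta_i$ has the unique solution $\zeta_i=\tau-\mu_i$. For this solution, $\sigma_1(\zeta)=\tau>0$ and $\sigma_2(\zeta)=\frac12\sum_i\zeta_i\mu_i=q(M)$. So the squares of the matrices in $\mathcal A_2$ form the set

$$
\Sigma=\{M\in\mathcal S_+:\ q(M)=1\},
$$

and $m=\inf_\Sigma F$.

Let $M\in\Sigma$ and $t>0$. Expanding $q$ gives

$$
q(M+tI)=1+t\tau+\frac{nt^2}{2(n-1)}>t\tau .
\tag{4}
$$

Cauchy–Schwarz for the $n-1$ eigenvalues other than $\mu_i$ gives

$$
(n-1)\operatorname{tr}(M^2)\ge(\operatorname{tr}M-\mu_i)^2\ge(\operatorname{tr}M)^2-2\mu_i\operatorname{tr}M .
$$

This says that $1=q(M)\le\tau\mu_i$. Hence

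$$
\tau^{-1}I\le M\le(n-1)\tau I .
\tag{5}
$$

**Step 3: conclusion.** If $P\in\mathcal S_+$ and $q(P)>0$, then $P/\sqrt{q(P)}\in\Sigma$. By homogeneity,

$$
F(P)\ge m\,q(P)^{s/2}.
\tag{6}
$$

Apply this to $P=M+tI$ with $M\in\Sigma$. By (4) and (3),

$$
m\,\tau^{s/2}\,t^{s/2}\ \le\ F(M+tI)\ \le\ F(M)+Kn^st^s\qquad\text{for all }t>0 .
\tag{7}
$$

The choice $t^{s/2}=m\tau^{s/2}/(2Kn^s)$ gives

$$
F(M)\ge\frac{m^2}{4K}\Big(\frac\tau n\Big)^s\qquad\text{for all }M\in\Sigma .
\tag{8}
$$

Thus $\tau$ is bounded along any minimizing sequence in $\Sigma$. By (5), such a sequence stays in a compact subset of $\mathcal S_+$. Since $q$ and $F$ are continuous, the infimum is attained.

At any minimizer $M=A^2$ we have $F(M)=m\ge\eta_0$, so (8) gives

$$
\tau\le n\,(4K/m)^{1/s}\le\Lambda^2/n .
$$

By (5), $\Lambda^{-2}I\le A^2\le\Lambda^2I$. This proves the theorem. ∎

Since $m\ge\eta_0$, inequality (8) also yields the coercivity estimate of [4, Theorem 6.1], in the form

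$$
\mathcal L_A^su(x)\ge\frac{\eta_0^2}{4K}\left(\frac{\operatorname{tr}(A^2)}{n(n-1)}\right)^s\qquad(A\in\mathcal A_2).
$$

## 3. The exponent is optimal

**Proposition 2.** *Fix $n$ and $s$. There are $c>0$ and smooth bounded functions satisfying the hypotheses of Theorem 1 in a ball, with $K/\eta_0$ arbitrarily large, for which (1) can hold only if $\Lambda\ge c\,(K/\eta_0)^{1/(2s)}$.*

*Proof.* For $0<\varepsilon\le1$, let

$$
B=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon),\qquad g(x)=-e^{-|x|^2},\qquad u(x)=g(Bx).
$$

All constants below, including those implicit in $\asymp$, are positive and depend only on $n$ and $s$.

We have $|\delta u(x,z)|\le C\min\{1,|z|^2\}$ for all $x,z$. As in [4, Lemma 2.7], we use the identity

$$
\delta u(x,y+z)+\delta u(x,y-z)-2\,\delta u(x,y)=\delta u(x+y,z)+\delta u(x-y,z).
$$

Replacing $(y,z)$ by $(ry,rz)$ and integrating against $|r|^{-1-2s}dr$ gives (NSC), with $K$ independent of $\varepsilon$.

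The function $\mathcal I^sg$ is continuous, and it is positive on $\{0\}\times\mathbb S^{n-1}$. So there is a ball $\Omega$ centered at $0$, independent of $\varepsilon$, such that

$$
\mathcal I^su(x,y)=\mathcal I^sg(Bx,By)\asymp|By|^{2s}\qquad(x\in\Omega,\ y\in\mathbb R^n).
$$

At each $x\in\Omega$, formula (2) now gives

$$
F(M)\asymp\mathbb E\,|B\sqrt MZ|^{2s}\asymp\big(\operatorname{tr}(B^2M)\big)^s .
$$

In the last comparison, the upper bound is Jensen's inequality. The lower bound follows by projecting $B\sqrt MZ$ onto a direction of largest variance.

For $M\in\Sigma$, inequality (5) gives

$$
\operatorname{tr}(B^2M)\ge\max\{\tau^{-1},\varepsilon^2\tau\}\ge\varepsilon .
$$

On the other hand, $\zeta=(\varepsilon^{-1},\varepsilon,0,\dots,0)$ produces a diagonal $M\in\Sigma$ with first entry $\varepsilon$ and all other entries at most $2/\varepsilon$. For this matrix, $\operatorname{tr}(B^2M)\le2n\varepsilon$.

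Hence $\mathcal K^su\asymp\varepsilon^s$ in $\Omega$, and we may take $\eta_0\asymp\varepsilon^s$. The pointwise inequality implies the viscosity inequality, because test functions lie above $u$. Every minimizer $M=A^2$ satisfies

$$
\lambda_{\min}(A)^2\le M_{11}\le\operatorname{tr}(B^2M)\le C\varepsilon .
$$

Thus (1) requires $\Lambda\ge(C\varepsilon)^{-1/2}\ge c\,(K/\eta_0)^{1/(2s)}$. ∎

## 4. All $k$-Hessian operators

For $2\le k\le n$, let $H_k=\{\zeta\in\Gamma_k:\sigma_k(\zeta)=1\}$. Let $\Sigma_k$ be the set of $M\in\mathcal S_+$ whose vector of eigenvalues lies in $\nabla\sigma_k(H_k)$, and put $\mathcal A_k=\{\sqrt M:M\in\Sigma_k\}$. For $k=2$ this is the class used above. In general it is the class of [5, 8], up to a constant factor.

**Theorem 3.** *Theorem 1 holds with $\mathcal A_k$ in place of $\mathcal A_2$ throughout, and with*

$$
\Lambda=R^{(k-1)/2},\qquad R=\max\Big\{1,\ C(n,k)\,3^{k/s}(K/\eta_0)^{(k-1)/s}\Big\}.
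$$

We use two classical facts.

- The cone $\Gamma_k$ is convex, and $\sigma_k^{1/k}$ is concave on it and vanishes on its boundary [2, 6]. In particular, $H_k$ is closed.
- On $\Gamma_k$, the positive sequence $\sigma_1,\dots,\sigma_k$ is log-concave. This follows from Newton's inequalities [7].

*Proof.* Steps 0 and 1 are unchanged, with $m=\inf_{\Sigma_k}F$. Let $M\in\Sigma_k$ have eigenvalues $\mu=\nabla\sigma_k(\xi)$, where $\xi\in H_k$ and $\mu_1\le\dots\le\mu_n=\|M\|$. For all $\zeta\in\Gamma_k$,

$$
\mu\cdot\zeta\ge k\,\sigma_k(\zeta)^{1/k},\qquad|\zeta|\le\sigma_1(\zeta).
\tag{9}
$$

The first inequality follows from concavity and homogeneity, and the second from $|\zeta|^2=\sigma_1^2-2\sigma_2$.

*Compactness.* Taking $\zeta=(\mu_1^{-1},\dots,\mu_k^{-1},0,\dots,0)$ in (9) gives $\mu_1\cdots\mu_k\ge1$. Hence

$$
M\ge\|M\|^{1-k}I .
\tag{10}
$$

Log-concavity and $\sigma_k(\xi)=1$ give $\sigma_1(\xi)\le\sigma_{k-1}(\xi)^{k-1}$. Since $\operatorname{tr}M=(n-k+1)\sigma_{k-1}(\xi)$, we obtain $|\xi|\le(\operatorname{tr}M)^{k-1}$. As $H_k$ is closed, this bound and (10) show that $\{M\in\Sigma_k:\|M\|\le R\}$ is a compact subset of $\mathcal S_+$.

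*The substitute for (4).* Let $t>0$ and $\mathbf 1=(1,\dots,1)$. By (9), the linear function $\ell(\zeta)=(\mu+t\mathbf 1)\cdot\zeta$ satisfies $\ell(\zeta)\ge t|\zeta|$ on $H_k$. It therefore attains its minimum on $H_k$, at a point $\zeta$. Lagrange's rule and Euler's identity give a number $\rho$ with

$$
\mu+t\mathbf 1=\rho\,\nabla\sigma_k(\zeta),\qquad k\rho=\ell(\zeta)\ge t|\zeta|>0 .
$$

Thus $(M+tI)/\rho\in\Sigma_k$. Since $\nabla\sigma_k$ is homogeneous of degree $k-1$,

$$
\|M\|\le\rho\,|\nabla\sigma_k(\zeta)|\le C'(n,k)\,\rho^k\,t^{1-k}.
\tag{11}
$$

*Conclusion.* As in (7),

$$
m\rho^s\le F(M+tI)\le F(M)+Kn^st^s .
$$

Suppose $F(M)\le2m$, and choose $t$ with $Kn^st^s=m$. Then $\rho^s\le3$, and (11) gives $\|M\|\le R$ with $C(n,k)=n^{k-1}C'(n,k)$. By compactness and continuity, $F$ attains its infimum on $\Sigma_k$. By (10), every minimizer satisfies $R^{1-k}I\le M\le RI$. ∎

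## References

[1] L. Caffarelli and F. Charro, *On a fractional Monge–Ampère operator*, Ann. PDE 1 (2015); arXiv:1402.6370.

[2] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian*, Acta Math. 155 (1985), 261–301.

[3] L. Caffarelli and L. Silvestre, *Regularity theory for fully nonlinear integro-differential equations*, Comm. Pure Appl. Math. 62 (2009), 597–638.

[4] F. Charro, M. d. M. González and M. Soria-Carro, *A geometric approach to nonlocal 2-Hessian equations*, arXiv:2609.10195.

[5] Z. Gan and H. Jiao, *Locally uniform ellipticity of general fractional Hessian operators*, arXiv:2511.10034 (revised version).

[6] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.

[7] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

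[8] Y. Wu, *Fractional analogue of k-Hessian operators*, arXiv:1709.02550.
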